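\documentclass[leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\n}{\noindent}

\begin{document}

\title{Lines on cubic surfaces, equiangular vectors and trace forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip

The 27 lines of a smooth cubic surface, over a field of characteristic $\neq 2$, define an \'etale algebra of rank 27. Bayer-Fluckiger and Serre have expressed its trace form in terms of the intersection form of the surface, and their formula holds for every Galois twist by the Weyl group $G$ of ${\sf E}_6$ ([BS 19], Theorems 4 and 7). This note derives that formula from elementary linear algebra.

\smallskip

In \S1, the 27 lines and the plane section are seen to be 28 equiangular vectors for a form $b$ of rank 7. In \S2, their squares give an orthogonal basis, permuted by $G$, of the symmetric square of $b$ enlarged by one dimension. After twisting, it follows that the trace form is $\lambda^2b+6$, and the formulas of [BS 19] are obtained by expanding $\lambda^2b$ (\S\S3-4). The geometric case is in \S5.

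\smallskip

The original proof checks the formula on the abelian subgroups of $G$ generated by reflections. It then applies the splitting principle for Witt invariants (cf.\ [Se 03], [Se 18], and Gille-Hirsch [GH 19] for a proof when the characteristic is prime to $|G|$). The present one uses neither invariants nor the subgroups of $G$, and it treats all characteristics $\neq 2$ at once. The other results of [BS 19], on general Witt invariants and on Stiefel-Whitney classes, are not considered here.

\smallskip

The ingredients are known; only their application to this trace form seems to be new. The 28 equiangular lines in dimension 7 are classical (van Lint-Seidel [vLS 66]). Squaring equiangular vectors is how Gerzon's bound is proved (Lemmens-Seidel [LS 73], and [GIJM 20] over arbitrary fields), and the correction which makes the squares orthogonal occurs for instance in [DLY 26], \S1.3. A link between the lines of a cubic and a symmetric square is also found in Galkin-Shinder [GS 14], in the Grothendieck ring of varieties.

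\bigskip

{\bf \S1. The lattice $L$ and its $28$ equiangular vectors.}

\medskip

1.1. {\it The $27$ lines.}

\smallskip

Let $L=\Z e_0\oplus\cdots\oplus\Z e_6$, with the unimodular scalar product $x\cdot x'$ for which the $e_i$ are orthogonal, $e_0\cdot e_0=1$, and $e_i\cdot e_i=-1$ for $i\geqslant 1$. Put $h=3e_0-e_1-\cdots-e_6$. The group $G$ of the isometries of $L$ fixing $h$ is the Weyl group of ${\sf E}_6$. It permutes the set $Y$ of the $y\in L$ with $h\cdot y=1$ and $y\cdot y=-1$. This set consists of the $6+15+6=27$ vectors
$$e_i,\qquad e_0-e_i-e_j,\qquad 2e_0-(e_1+\cdots+e_6)+e_i\qquad(1\leqslant i,j\leqslant 6,\ i\neq j),$$
cf.\ [Ma 74], chap.IV. For distinct $y,y'\in Y$ we thus have
\begin{equation}\tag{1.1}
h\cdot h=3,\qquad h\cdot y=1,\qquad y\cdot y=-1,\qquad y\cdot y'=0\ \hbox{ or }\ 1.
\end{equation}

1.2. {\it The form $b$.}

\smallskip

Define a second $G$-invariant scalar product on $L$ by
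\begin{equation}\tag{1.2}
b(x,x')=(h\cdot x)(h\cdot x')-2\,x\cdot x'.
\end{equation}
The set $Z=Y\cup\{h\}$ has 28 elements, and it is {\it equiangular} for $b$:
\begin{equation}\tag{1.3}
b(z,z)=3\quad\hbox{and}\quad b(z,z')=\pm1\qquad(z,z'\in Z,\ z\neq z').
\end{equation}
Indeed, (1.1) gives $b(h,h)=9-6$, $b(y,y)=1+2$, $b(h,y)=3-2$ and $b(y,y')=1-2\,y\cdot y'$.

\bigskip

{\bf \S2. The $G$-quadratic forms $q_7$, $b$ and $q_{27}$.}

\medskip

2.1. {\it Notation.}

\smallskip

Let $k$ be a field with $\ch(k)\neq 2$. Quadratic forms over $k$ are identified with symmetric bilinear forms. Sums are orthogonal sums, products are tensor products, and an integer $n$ stands for the form $\langle1,\dots,1\rangle$ of rank $n$. The second exterior power of $q=\langle a_1,\dots,a_n\rangle$ is $\lambda^2q=\sum_{i<j}\langle a_ia_j\rangle$.

A {\it $G$-quadratic form} is a form on which $G$ acts by isometries; the action on a form written $\langle a\rangle$ or $1$ is trivial. Put $E=k\otimes L$. We consider the following $G$-quadratic forms, named as in [BS 19] except for the second one:

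\smallskip

(i) the form $q_7(x,x')=x\cdot x'$ on $E$;

(ii) the form $b$ on $E$;

(iii) the form $q_{27}$ on $k^Y$ for which the natural basis is orthonormal;

(iv) if $\ch(k)\neq3$, the restriction $q_6$ of $-\frac12q_7$ to $E_0=\{x\in E\mid h\cdot x=0\}$.

\medskip

\n{\bf Lemma 1.} {\it There is an isomorphism of $G$-quadratic forms}
\begin{equation}\tag{2.1}
b+\langle-2\rangle=\langle-2\rangle q_7+1.
\end{equation}
{\it In particular, $b$ is non-degenerate.}

\smallskip

\n{\it Proof.} The right side is the form $(x,t)\mapsto-2\,x\cdot x+t^2$ on $E\oplus k$. Its value at the $G$-invariant vector $(h,2)$ is $-6+4=-2$. The orthogonal complement of that vector is the space of the pairs $(x,h\cdot x)$, on which the form is $b$.

\medskip

2.2. {\it The symmetric square.}

\smallskip

Let $q$ be a non-degenerate form on a space $W$ of dimension $n$. The self-adjoint endomorphisms of $W$ make up a space $S(W)$ of dimension $n(n+1)/2$. Let $S^2q$ be the form $(u,u')\mapsto\Tr(uu')$ on $S(W)$. If $q$ is a $G$-quadratic form, so is $S^2q$, with $G$ acting by conjugation. The next lemma is standard (cf.\ [KMRT 98], \S11); it involves no group action.

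\medskip

\n{\bf Lemma 2.} {\it We have} $S^2q=n+\langle2\rangle\lambda^2q$.

\smallskip

\n{\it Proof.} Take a basis in which $q=\langle a_1,\dots,a_n\rangle$. An endomorphism $u$ is self-adjoint if and only if its matrix is $(x_{ij}a_j)$ with $x_{ij}=x_{ji}$, and then
$$\Tr(u^2)=\sum_i(a_ix_{ii})^2+2\sum_{i<j}a_ia_jx_{ij}^2.$$

2.3. {\it The relation between $q_{27}$ and $b$.}

\medskip

\n{\bf Theorem 1.} {\it There is an isomorphism of $G$-quadratic forms}
\begin{equation}\tag{2.2}
\langle8\rangle(q_{27}+1)+\langle-2\rangle=S^2b+\langle-1\rangle.
\end{equation}

\n{\it Proof.} For $z\in Z$, let $p_z$ be the endomorphism $x\mapsto b(z,x)z$ of $E$. It is self-adjoint for $b$, and
$$\Tr(p_z)=b(z,z),\qquad\Tr(p_zp_{z'})=b(z,z')^2,\qquad gp_zg^{-1}=p_{gz}\quad(g\in G).$$
Let $B$ be the form $S^2b+\langle-1\rangle$ on the 29-dimensional space $S(E)\oplus k$. Consider the 29 vectors
$$u_z=(p_z,1)\quad(z\in Z)\qquad\hbox{and}\qquad v=(\mathrm{id}_E,3).$$
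By (1.3), we have, for $z\neq z'$:
\begin{align*}
B(u_z,u_z)&=9-1=8,&B(u_z,u_{z'})&=1-1=0,\\
B(v,v)&=7-9=-2,&B(u_z,v)&=3-3=0.
\end{align*}
These vectors are mutually orthogonal and, since $\ch(k)\neq2$, none is isotropic. Hence they form a basis. The group $G$ permutes the $u_y$ as it permutes the $y\in Y$, and it fixes $u_h$ and $v$. This proves (2.2).

\bigskip

{\bf \S3. Twists.}

\medskip

3.1. {\it Definition.}

\smallskip

Let $\Gamma_k=\Gal(k_s/k)$, where $k_s$ is a separable closure of $k$, and fix an arbitrary continuous homomorphism $\varphi:\Gamma_k\to G$. Given a $G$-quadratic form $q$ on a space $W$, let $\Gamma_k$ act on $k_s\otimes W$ by
$$\gamma(a\otimes w)=\gamma(a)\otimes\varphi(\gamma)w,$$
and let $W_\varphi$ be the $k$-space of fixed points. Galois descent ([Bo 81], \S10) gives $k_s\otimes W_\varphi=k_s\otimes W$. The {\it twist} $q_\varphi$ is the $k$-valued form induced by $q$ on $W_\varphi$.

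Twisting respects isomorphisms, sums and scalar multiples of $G$-quadratic forms, and it does not change a form on which $G$ acts trivially. Moreover, for $q$ non-degenerate,
\begin{equation}\tag{3.1}
(S^2q)_\varphi=S^2(q_\varphi).
\end{equation}
Indeed, the endomorphisms of $k_s\otimes W$ fixed by $\Gamma_k$ are those which come from endomorphisms of $W_\varphi$, and extension of scalars affects neither self-adjointness nor traces.

For $W=k^Y$, the space $W_\varphi$ is the algebra of the $\Gamma_k$-equivariant maps $f:Y\to k_s$, that is, the \'etale algebra of the $\Gamma_k$-set $Y$. Since $\Tr(f^2)=\sum_yf(y)^2$, {\it its trace form is} $q_{27,\varphi}$.

\medskip

3.2. {\it The form $q_{5,\varphi}$.}

\smallskip

This form is needed only to state (3.4) below. We repeat its construction from [BS 19], \S5.2.

As 27 is odd, $\Gamma_k$ has an orbit of odd size in $Y$. So some $y\in Y$ is fixed by $\Gamma_{k'}$, for an extension $k'/k$ of odd degree. The vector $x=h-y$ then lies in $k'\otimes E_\varphi$. By (1.1), $x\cdot x=0$, and $x\neq0$ because $h\cdot x=2$. Springer's theorem [Sp 52] says that a form which is isotropic over an extension of odd degree is isotropic over $k$. Hence $q_{7,\varphi}$ contains a hyperbolic plane, and we may write
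\begin{equation}\tag{3.2}
q_{7,\varphi}=\langle-2\rangle q_{5,\varphi}+\langle1,-1\rangle,
\end{equation}
where $q_{5,\varphi}$ has rank 5. It is unique, by Witt's cancellation theorem.

\medskip

3.3. {\it The trace form $q_{27,\varphi}$.}

\medskip

\n{\bf Theorem 2.} {\it We have}
\begin{equation}\tag{3.3}
q_{27,\varphi}=\lambda^2b_\varphi+6.
\end{equation}

From it we shall deduce Theorem 4 of [BS 19], together with its two variants (formulas (5.5), (5.6), (5.7) of that paper):

\medskip

\n{\bf Theorem 3} (Bayer-Fluckiger and Serre). {\it We have}
\begin{align}
q_{27,\varphi}&=\lambda^2q_{5,\varphi}+\langle1,2\rangle q_{5,\varphi}+6+\langle2\rangle,\tag{3.4}\\
q_{27,\varphi}&=\lambda^2q_{6,\varphi}+\langle3\rangle q_{6,\varphi}+6\qquad\hbox{\it if }\ \ch(k)\neq3,\tag{3.5}\\
q_{27,\varphi}&=\lambda^2q_{7,\varphi}+(\langle-1\rangle-\langle2\rangle)q_{7,\varphi}+7-\langle-2\rangle.\tag{3.6}
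\end{align}

These are equalities in the Witt-Grothendieck ring of $k$. By Witt's cancellation theorem, (3.3), (3.4) and (3.5) are also isomorphisms of quadratic forms.

\bigskip

{\bf \S4. Proofs of Theorems 2 and 3.}

\medskip

4.1. {\it Proof of Theorem $2$.}

\smallskip

Twist (2.2) by $\varphi$, and apply (3.1) and Lemma 2 to its right side:
$$\langle8\rangle(q_{27,\varphi}+1)+\langle-2\rangle=7+\langle2\rangle\lambda^2b_\varphi+\langle-1\rangle.$$
After multiplication by $\langle2\rangle$, this reads
$$q_{27,\varphi}+\langle1,-1\rangle=\lambda^2b_\varphi+6\langle2\rangle+\langle2,-2\rangle.$$
Since $\langle2,-2\rangle=\langle1,-1\rangle$ and $\langle2,2\rangle=\langle1,1\rangle$, we get (3.3).

\medskip

4.2. {\it Proof of Theorem $3$.}

\smallskip

It remains to expand $\lambda^2b_\varphi$ in (3.3), by means of the rules
$$\lambda^2(q+q')=\lambda^2q+qq'+\lambda^2q',\qquad\lambda^2(\langle a\rangle q)=\lambda^2q.$$
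The twist of (2.1) is
\begin{equation}\tag{4.1}
b_\varphi+\langle-2\rangle=\langle-2\rangle q_{7,\varphi}+1.
\end{equation}
By (3.2), its right side is $q_{5,\varphi}+\langle-2,2,1\rangle$. Hence $b_\varphi=q_{5,\varphi}+\langle1,2\rangle$, and
$$\lambda^2b_\varphi=\lambda^2q_{5,\varphi}+\langle1,2\rangle q_{5,\varphi}+\langle2\rangle.$$
This proves (3.4).

\smallskip

If $\ch(k)\neq3$, then $E=E_0\oplus kh$. By (1.2), this splitting is orthogonal for $b$, with $b=4q_6$ on $E_0$ and $b(h,h)=3$. Hence $b_\varphi=q_{6,\varphi}+\langle3\rangle$, which gives (3.5).

\smallskip

Finally, applying $\lambda^2$ to (4.1), and multiplying (4.1) by $\langle-2\rangle$, we obtain
$$\lambda^2b_\varphi+\langle-2\rangle b_\varphi=\lambda^2q_{7,\varphi}+\langle-2\rangle q_{7,\varphi},\qquad\langle-2\rangle b_\varphi+1=q_{7,\varphi}+\langle-2\rangle.$$
Therefore $\lambda^2b_\varphi=\lambda^2q_{7,\varphi}+(\langle-2\rangle-1)q_{7,\varphi}+1-\langle-2\rangle$. As $\langle-2\rangle-1=\langle-1\rangle-\langle2\rangle$, this gives (3.6).

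\medskip

\n{\it Remark.} It is pointed out in [BS 19], \S4.2, that the representation $k^Y$ is not a combination of exterior powers of the reflection representation, so that (3.5) has no $G$-equivariant version. The symmetric square avoids this obstacle. Formula (2.2) is equivariant, and $S^2$ is replaced by $\lambda^2$ only after the twist, when an orthogonal basis may be chosen freely.

\bigskip

{\bf \S5. Cubic surfaces.}

\medskip

5.1. Let $V$ be a smooth cubic surface over $k$. Its 27 lines are defined over $k_s$, cf.\ [Co 88]. Its N\'eron-Severi group over $k_s$ can be identified with $L$ in such a way that the intersection form is $x\cdot x'$, the class of a plane section is $h$, and the lines correspond bijectively to the elements of $Y$, cf.\ [Ma 74], chap.IV. The Galois action preserves $h$ and the intersection form, so it is given by a homomorphism $\varphi:\Gamma_k\to G$. By \S3.1, $q_{27,\varphi}$ is the trace form of the \'etale algebra of the lines of $V$. For this $\varphi$, formulas (3.4), (3.5) and (3.6) are Theorem 7 of [BS 19].

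\medskip

5.2. {\it Example.} Take $k=\R$, so that $b$ is positive definite. If complex conjugation has $d$ eigenvalues $-1$ on $L$, the signature of $b_\varphi$ is $s=7-2d$, and that of $\lambda^2b_\varphi$ is $(s^2-7)/2$. The number of real lines is the signature of the trace form, which is $(s^2+5)/2$ by (3.3). For $d=0,1,2,3,4$ we recover Schl\"afli's numbers $27,15,7,3,3$.

\medskip

5.3. {\it Remark.} The proofs of Theorems 1 and 2 use only (1.3), the fact that $b$ is non-degenerate of rank 7, and the fact that the group permutes the $p_z$. Since $p_{-z}=p_z$, they also apply to the Weyl group of ${\sf E}_7$. Take for $b$ twice the usual scalar product on the weight lattice (its determinant is $2^6$), and for $Z$ one vector from each of the 28 pairs of opposite minimal vectors. With $q_{27}+1$ replaced by the permutation form $q_{28}$ of these pairs, the same computation gives
$$q_{28,\varphi}=\lambda^2b_\varphi+7.$$
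This covers the trace form of the 28 bitangents of a smooth plane quartic.

\bigskip

\begin{center}
{\bf Bibliography}
\end{center}

\n[Bo 81] N. Bourbaki, {\it Alg\`ebre, Chap.\ V}, Masson, Paris, 1981.

\n[BS 19] E. Bayer-Fluckiger \& J-P. Serre, {\it Lines on cubic surfaces, Witt invariants and Stiefel-Whitney classes}, arXiv:1909.05312.

\n[Co 88] K.R. Coombes, {\it Every rational surface is separably split}, Comment.\ Math.\ Helv.\ 63 (1988), 305-311.

\n[DLY 26] V. Djaljapayan, Z.-Q. Liao \& W.-H. Yu, {\it Completion of equiangular line systems near the Gerzon bound}, arXiv:2612.24102.

\n[GH 19] S. Gille \& C. Hirsch, {\it On the splitting principle for cohomological invariants of reflection groups}, arXiv:1908.08146.

\n[GIJM 20] G.R.W. Greaves, J.W. Iverson, J. Jasper \& D.G. Mixon, {\it Frames over finite fields: basic theory and equiangular lines in unitary geometry}, arXiv:2012.12977.

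\n[GS 14] S. Galkin \& E. Shinder, {\it The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.

\n[KMRT 98] M.-A. Knus, A. Merkurjev, M. Rost \& J-P. Tignol, {\it The Book of Involutions}, AMS Colloquium Publ.\ 44, 1998.

\n[LS 73] P.W.H. Lemmens \& J.J. Seidel, {\it Equiangular lines}, J. Algebra 24 (1973), 494-512.

\n[Ma 74] Y. Manin, {\it Cubic Forms: Algebra, Geometry, Arithmetic}, North-Holland, 1974.

\n[Se 03] J-P. Serre, {\it Cohomological invariants, Witt invariants and trace forms}, notes by S. Garibaldi, AMS University Lecture Series 28 (2003), 1-100.

\n[Se 18] J-P. Serre, {\it Cohomological invariants {\rm mod} $2$ of Weyl groups}, arXiv:1805.07172.

\n[Sp 52] T.A. Springer, {\it Sur les formes quadratiques d'indice z\'ero}, C. R. Acad.\ Sci.\ Paris 234 (1952), 1517-1519.

\n[vLS 66] J.H. van Lint \& J.J. Seidel, {\it Equilateral point sets in elliptic geometry}, Indag.\ Math.\ 28 (1966), 335-348.

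\end{document}
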